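\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\del{\operatorname{del}}
\def\lo{\operatorname{lo}}
\def\hi{\operatorname{hi}}
\def\ib{\mathfrak{ib}}
\def\fb{\mathfrak{fb}}

\numberwithin{equation}{section}

\begin{document}
\title{On the letters moved by involution Little bumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Little bump transforms one reduced word into another by incrementing letters one at a time, and it never increments the same letter twice.
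Hamaker, Marberg, and Pawlowski constructed versions of this algorithm for involution words and for fixed-point-free involution words, and observed experimentally that the first version has the same property.
We prove that this is always the case.
We also show that the fixed-point-free version increments each letter at most twice, which is best possible.
Both results are derived from a bound on the number of wires that can cross a fixed path in a wiring diagram.
\end{abstract}

\section{Introduction}\label{intro-sect}

Let $S_\ZZ$ be the group generated by the transpositions $s_e=(e,e+1)$ for $e\in\ZZ$.
A \emph{word} is a finite sequence of integers $w=w_1w_2\cdots w_m$. It is \emph{reduced} if $s_{w_1}s_{w_2}\cdots s_{w_m}$ is not a product of fewer than $m$ generators.
Write $\del_t(w)$ for the word obtained by omitting the letter in position $t$. To \emph{push} position $t$ is to replace $w_t$ by $w_t+1$.

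Suppose $w$ and $\del_t(w)$ are both reduced.
The \emph{Little bump} \cite{Little} starts by pushing position $t$.
If the result is not reduced, then there is exactly one other position whose omission gives a reduced word. One pushes that position next, and continues in this way until a reduced word appears.
A basic feature of the algorithm, established in \cite{Little}, is that no position is pushed twice.
This implies that bumps preserve descents, and it is used in Hamaker and Young's proof that they commute with Coxeter-Knuth moves \cite{HY}.

Let $I_\ZZ$ be the set of involutions in $S_\ZZ$. Write $\circ$ for the \emph{Demazure product}, the associative operation on $S_\ZZ$ that has $s_e\circ s_e=s_e$ and agrees with the group law whenever lengths add.
An \emph{involution word} for $z\in I_\ZZ$ is a word $w$ of minimal length with
\[ z=s_{w_m}\circ\cdots\circ s_{w_1}\circ 1\circ s_{w_1}\circ\cdots\circ s_{w_m}.\]
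These words go back to work of Richardson and Springer \cite{RS} on symmetric varieties.
Hamaker, Marberg, and Pawlowski \cite{HMP} adapted Little's algorithm to them, in connection with transition formulas for involution Schubert polynomials.
Suppose $w$ is an involution word and $\del_t(w)$ is an involution word for $z$. Push position $t$.
As long as the current word is not an involution word, there is exactly one position, other than the one just pushed, whose omission gives an involution word for $z$, and we push it.
The process terminates, and its output $\ib_z(w)$ is the \emph{involution Little bump} of $w$.
For example, if $z=(2,5)$ and we underline the letter about to be pushed, then
\begin{equation}\label{inv-ex}
2\underline{1}34\ \to\ \underline{2}234\ \to\ 32\underline{3}4\ \to\ 324\underline{4}\ \to\ 3245=\ib_z(2134).
\end{equation}
We increment letters, as in \cite{M2}. The original algorithm decrements them, and negating all letters converts one convention to the other.

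It is remarked in \cite{HMP}, following Example 3.39, that this algorithm appears to change each letter at most once.
Our first result confirms this.

\begin{theorem}\label{inv-thm}
An involution Little bump pushes each position at most once.
Thus if $\tilde w=\ib_z(w)$ then $\tilde w_i-w_i\in\{0,1\}$ for all $i$.
\end{theorem}

There is a parallel construction for involutions without fixed points.
Let $\Theta$ be the permutation of $\ZZ$ that exchanges $2i-1$ and $2i$ for all $i$.
An \emph{fpf-involution word} for $z$ is a word $w$ of minimal length with
\begin{equation}\label{fpf-eq}
z=s_{w_m}\cdots s_{w_1}\cdot\Theta\cdot s_{w_1}\cdots s_{w_m}.
\end{equation}
The \emph{fpf-involution Little bump} $\fb_z$ of \cite{HMP} is defined like $\ib_z$, using fpf-involution words, with one modification.
A word arising in the process is \emph{semi-reduced} if it is reduced and satisfies \eqref{fpf-eq}.
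When a push creates such a word, one pushes the same position again.
For example, if $z=s_1s_2\Theta s_2s_1$ then
\begin{equation}\label{fpf-ex}
\underline{0}21\ \to\ \underline{1}21\ \to\ 2\underline{2}1\ \to\ 23\underline{1}\ \to\ 23\underline{2}\ \to\ 2\underline{3}3\ \to\ 243=\fb_z(021).
\end{equation}
The semi-reduced words here are $121$ and $232$.
Observe that the algorithm leaves the middle position and later returns to it.

\begin{theorem}\label{fpf-thm}
An fpf-involution Little bump pushes each position at most twice.
Thus if $\tilde w=\fb_z(w)$ then $\tilde w_i-w_i\in\{0,1,2\}$ for all $i$.
\end{theorem}

The two algorithms therefore stop after at most $m$ and $2m$ pushes on a word of length $m$. Examples \eqref{inv-ex} and \eqref{fpf-ex} attain these bounds.

The closest earlier work is Marberg's paper \cite{M2}, which extends the results of Hamaker and Young to $\ib_z$ and $\fb_z$ and leaves the two theorems above as conjectures.
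As explained there, each of these operators is a composition of ordinary Little bumps.
The number of factors depends on the word, however, and successive Little bumps can move the same letter, so Little's result does not give a uniform bound.

Like Little, we study a bump by following it through a wiring diagram.
Section~\ref{prelim-sect} collects the facts about involution words that we need, which come from \cite{CJW,HMP,M1}.
In Section~\ref{seq-sect} we show that an entire bump is carried out by the one or two wires in a single cycle of $z$, and we describe how these wires move.
Section~\ref{barrier-sect} contains the main new argument, which uses the initial path of one of these wires as a barrier for all later stages of the process.
We prove Theorem~\ref{inv-thm} in Section~\ref{inv-sect} and Theorem~\ref{fpf-thm} in Section~\ref{fpf-sect}.

\section*{Notation}

A \emph{cycle} of an involution $z$ is a set $\{x,z(x)\}$, which may have one element.
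We write $x\sim_z x'$ if $x$ and $x'$ lie in the same cycle of $z$.
The transposition of $i$ and $j$ is $(i,j)$, and $\ell$ is the length function of $S_\ZZ$.
Appendix~\ref{not-sect} lists the other symbols in regular use.

\section{Preliminaries}\label{prelim-sect}

A \emph{diagram} is a sequence $D=D(1)D(2)\cdots D(m)$ in which each term is an integer or a blank $\square$. In particular, every word is a diagram. Set $s_\square=1$.
The numbers $1,2,\dots,m$ are the \emph{positions} of $D$ and the numbers $0,1,\dots,m$ are its \emph{gaps}. We picture position $t$ as lying between gap $t-1$ on the left and gap $t$ on the right.
For $x\in\ZZ$, the \emph{height} of \emph{wire} $x$ at gap $g$ is
\[ s_{D(g+1)}s_{D(g+2)}\cdots s_{D(m)}(x).\]
Wires are thus labelled by their heights at the right end.
The words \emph{larger} and \emph{smaller} will refer to labels, while \emph{above} and \emph{below} will refer to heights.

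If $D(t)=e\in\ZZ$, let $\lo_t(D)$ and $\hi_t(D)$ be the wires with heights $e$ and $e+1$ at gap $t$. These wires \emph{cross} in position $t$.
Replacing $D(t)$ by a blank interchanges their heights at all gaps $g<t$ and changes no other heights.
Call $D$ \emph{reduced} if omitting its blanks leaves a reduced word.
This holds if and only if no two wires cross twice, and then $\lo_t(D)<\hi_t(D)$ at each crossing.

For an involution $y$ of $\ZZ$ with $y(e)<y(e+1)$, define
\[
y*e=\begin{cases} ys_e&\text{if $y$ fixes both $e$ and $e+1$}\\ s_eys_e&\text{otherwise.}\end{cases}
\]
If $z=y*e$, then $y$ is determined by $z$ and $e$, and $s_e$ maps each cycle of $y$ into a cycle of $z$.
We use the following standard description of involution words; see \cite{HMP,Hultman,RS}.

\begin{proposition}\label{rec-prop}
A word $w$ of length $m$ is an involution word for $z$ if and only if there are involutions $1=y_0,y_1,\dots,y_m=z$ with $y_{t-1}(w_t)<y_{t-1}(w_t+1)$ and $y_t=y_{t-1}*w_t$ for all $t$.
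The same conditions with $y_0=\Theta$ characterise the fpf-involution words for $z$.
\end{proposition}

Words of both kinds are reduced.
The permutations $s_{w_1}s_{w_2}\cdots s_{w_m}$ arising from the involution words for $z\in I_\ZZ$ are the \emph{atoms} of $z$, and they form a set $\cA(z)$.
Every reduced word for an atom of $z$ is an involution word for $z$.

The next result is part of the description of atoms due to Can, Joyce, and Wyser \cite[Theorem 2.5]{CJW}; see also \cite[Theorem 7.6]{M1}.

\begin{theorem}\label{atom-thm}
In any involution word for $y\in I_\ZZ$, the following hold at gap $0$.
\begin{enumerate}
\item[(a)] If $a<b=y(a)$, then wire $b$ is below wire $a$, and no wire $x$ with $a<x<b$ is between them.
\item[(b)] If $a\leq b=y(a)$ and $a'\leq b'=y(a')$, where $a<a'$ and $b<b'$, then wires $a$ and $b$ are below wires $a'$ and $b'$.
\end{enumerate}
\end{theorem}

We also need a consequence of the Bruhat covering property, which was proved in \cite[Theorem 3.20]{HMP} and again, without computer calculations, in \cite[\S8]{M1}.

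\begin{theorem}\label{cover-thm}
Let $y,z\in I_\ZZ$ and $v\in\cA(y)$. Suppose $v\cdot(i,j)$ belongs to $\cA(z)$ and has length $\ell(v)+1$.
Then $z(x)=y(x)$ for all $x\notin\{i,j,y(i),y(j)\}$.
\end{theorem}

The definition of $\ib_z$ rests on the following exchange principle \cite[\S3]{HMP}; see also \cite[\S4.2]{M2}.

\begin{lemma}\label{unique-lem}
If $\del_t(w)$ is an involution word for $z$ and $w$ is not an involution word, then there is a unique position $t'\neq t$ such that $\del_{t'}(w)$ is an involution word for $z$.
\end{lemma}

The wires crossing in these two positions are related as follows.
This is a form of the toggling property that appears in \cite{HMP,MZ}, and we give a short proof.

\begin{lemma}\label{toggle-lem}
Suppose $t\neq t'$ and both $\del_t(w)$ and $\del_{t'}(w)$ are involution words for $z$.
Then $\lo_t(w)\sim_z\hi_{t'}(w)$ and $\hi_t(w)\sim_z\lo_{t'}(w)$.
\end{lemma}

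\begin{proof}
We may assume that $t<t'$. We use induction on the length $m$ of $w$.
Let $e=w_m$ and $u=\del_m(w)$.
Then $\del_t(u)$ is an involution word for the unique $y$ with $z=y*e$, and wire $x$ of $u$ is the initial part of wire $s_e(x)$ of $w$.
If $t'<m$, then $\del_{t'}(u)$ is also an involution word for $y$. The result then follows by induction, since $s_e$ maps cycles of $y$ into cycles of $z$.

Suppose $t'=m$, so that $u$ is an involution word for $z$.
Let $i=\lo_t(u)$ and $j=\hi_t(u)$, and let $v\in\cA(y)$ be the permutation with reduced word $\del_t(u)$.
Then $u$ is a reduced word for $v\cdot(i,j)$, and wire $i$ is below wire $j$ throughout $\del_t(u)$.
It is immediate from the definition of $y*e$ that $z$ differs from $y$ at both $e$ and $e+1$.
These two numbers lie in different cycles of $y$, so by Theorem~\ref{cover-thm} their cycles are those of $i$ and $j$, in some order.
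Since $y(e)<y(e+1)$, Theorem~\ref{atom-thm}(b) shows that the cycle of $e$ lies below the cycle of $e+1$ at gap $0$ of $\del_t(u)$.
Hence $i\sim_y e$ and $j\sim_y e+1$.
Applying $s_e$ gives $\lo_t(w)\sim_z e+1=\hi_m(w)$ and $\hi_t(w)\sim_z e=\lo_m(w)$.
\end{proof}

\begin{lemma}\label{fpf-lem}
Lemma~\ref{toggle-lem} and the uniqueness assertion in Lemma~\ref{unique-lem} also hold for fpf-involution words.
Moreover, wires $x$ and $z(x)$ never cross in an fpf-involution word for $z$.
\end{lemma}

\begin{proof}
Choose $n$ so that all letters under consideration lie strictly between $-2n$ and $2n$, and let $\theta$ be the word listing the odd integers in this range.
By Proposition~\ref{rec-prop}, a word $u$ with such letters is an fpf-involution word if and only if $\theta u$ is an involution word, and in that case the two resulting involutions agree on $\{-2n+1,\dots,2n\}$.
Adding the prefix $\theta$ does not change the labels of the wires, so the first claim follows.

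For the second claim, note that the heights of $x$ and $z(x)$ at gap $t-1$ form a cycle of the involution $y_{t-1}$ in Proposition~\ref{rec-prop}.
This cycle cannot be $\{w_t,w_t+1\}$.
\end{proof}

\section{Bumping sequences}\label{seq-sect}

The following definition describes a run of either algorithm, in a form that can be read backwards.

\begin{definition}\label{seq-def}
An \emph{orthogonal bumping sequence} for $z$ consists of words $w^0,w^1,\dots,w^N$ and positions $t_1,t_2,\dots,t_N$, where $N\geq1$, such that:
\begin{enumerate}
\item[(a)] For $1\leq j\leq N$, the word $w^j$ is obtained from $w^{j-1}$ by pushing position $t_j$, and $\del_{t_j}(w^j)$ is an involution word for $z$.
\item[(b)] For $0<j<N$, the word $w^j$ is not an involution word.
\item[(c)] For $0<j<N$, we have $t_{j+1}\neq t_j$.
\end{enumerate}
A \emph{symplectic bumping sequence} is defined in the same way using fpf-involution words, except that in (c) we require that $t_{j+1}=t_j$ if and only if $w^j$ is semi-reduced.
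\end{definition}

Fix a bumping sequence of either type. We refer to the push of position $t_j$ as \emph{step} $j$.
Let $k_j$ be the letter of $w^j$ in position $t_j$, and let $D_j$ be the reduced diagram formed by replacing this letter by a blank.
Write $h^j_g(x)$ for the height of wire $x$ at gap $g$ of $D_j$.
Define $a_j$, $b_j$, and $c_j$ to be the wires of $D_j$ with heights $k_j-1$, $k_j$, and $k_j+1$ at gap $t_j$.
We call $b_j$ the \emph{active wire} of step $j$.
For $0<j<N$ we have
\begin{equation}\label{lohi-eq}
\lo_{t_j}(w^j)=b_j,\qquad \hi_{t_j}(w^j)=c_j,\qquad \lo_{t_{j+1}}(w^j)=a_{j+1},\qquad \hi_{t_{j+1}}(w^j)=b_{j+1}.
\end{equation}
So one passes from $D_j$ to $w^j$ by interchanging the heights of $b_j$ and $c_j$ at the gaps $g<t_j$, and from $w^j$ to $D_{j+1}$ by interchanging the heights of $a_{j+1}$ and $b_{j+1}$ at the gaps $g<t_{j+1}$.

Each index $j$ with $0<j<N$ has one of three types.
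\begin{itemize}
\item We call $j$ a \emph{pinch} if $t_{j+1}=t_j$. This occurs only in the symplectic case, and then $D_{j+1}=D_j$ and $b_{j+1}=c_j$.

\item We call $j$ a \emph{slide} if $w^j$ is not reduced.
Then $b_j$ and $c_j$ cross in $D_j$, say in position $t'$. The words $\del_{t'}(w^j)$ and $\del_{t_j}(w^j)$ represent the same permutation, so $t_{j+1}=t'$ by Lemmas~\ref{unique-lem} and \ref{fpf-lem}.
We have $t_{j+1}>t_j$ if $c_j<b_j$, and $t_{j+1}<t_j$ if $c_j>b_j$.
In both cases \eqref{lohi-eq} gives $b_{j+1}=b_j$ and $a_{j+1}=c_j$.
Hence the heights in $D_j$ and $D_{j+1}$ differ only at the gaps between positions $t_j$ and $t_{j+1}$. At these gaps $b_j$ is below $c_j$ in $D_j$, and the two wires trade heights.

\item We call $j$ a \emph{switch} if $w^j$ is reduced and $t_{j+1}\neq t_j$.
Then $b_j<c_j$, and $b_j$ is below $c_j$ throughout $D_j$.
Likewise $a_{j+1}<b_{j+1}$, and $a_{j+1}$ is below $b_{j+1}$ throughout $D_{j+1}$.
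\end{itemize}

\begin{lemma}\label{cycle-lem}
There are integers $p\leq q=z(p)$ such that $b_j\in\{p,q\}$ for all $j$.
If $j$ is a slide or a switch then $a_{j+1}\sim_z c_j$.
In the symplectic case, an index $j<N$ is a pinch if and only if $c_j\in\{p,q\}$, and then $b_j=p$ and $b_{j+1}=q$.
\end{lemma}

\begin{proof}
If $t_{j+1}\neq t_j$, then $b_{j+1}\sim_z b_j$ and $a_{j+1}\sim_z c_j$ by \eqref{lohi-eq} and Lemmas~\ref{toggle-lem} and \ref{fpf-lem}.
In the symplectic case, $w^j$ satisfies \eqref{fpf-eq} exactly when the transposition $(b_j,c_j)$ commutes with $z$, that is, when $c_j=z(b_j)$.
If this holds, then $b_j$ and $c_j$ do not cross in $D_j$ by Lemma~\ref{fpf-lem}, so $w^j$ is reduced and $b_j<c_j$.
All of the assertions follow.
\end{proof}

We keep this meaning of $p$ and $q$ for the rest of the paper. A wire $x$ is \emph{large} if $x>q$.

\begin{example}
In \eqref{inv-ex} we have $(p,q)=(2,5)$. The diagrams $D_j$ are $2\square34$, $\square234$, $32\square4$, $324\square$, and the active wires are $2,2,5,5$. The indices $1$ and $3$ are slides, while $2$ is a switch.
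In \eqref{fpf-ex} we have $(p,q)=(2,3)$, and the active wires are $2,3,3,2,3,3$. The indices $1$ and $4$ are pinches, $2$ and $5$ are slides, and $3$ is a switch.
\end{example}

We now fix a gap $g$ and follow the heights of the wires at that gap.
An \emph{exchange} by a wire $b$ interchanges the height of $b$ with that of a wire $x$ above it.
It is an \emph{entry} if $x<b$ and an \emph{exit} if $x>b$.
By the discussion above, the heights at gap $g$ change between steps $j$ and $j+1$ as follows:
\begin{equation}\label{table-eq}
\begin{array}{l|l}
t_j\leq g\text{ and }t_{j+1}\leq g & \text{no exchange}\\
t_j\leq g<t_{j+1} & \text{an entry}\\
t_{j+1}\leq g<t_j & \text{an exit}\\
g<t_j\text{ and }g<t_{j+1} & \text{an exit and then an entry if $j$ is a switch; otherwise no exchange.}
\end{array}
\end{equation}
Each exit here is made by $b_j$ with $c_j$, and each entry is made by $b_{j+1}$ with $a_{j+1}$.
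These are the \emph{exchanges at gap $g$}, and we order them chronologically together with the steps.

\begin{lemma}\label{exchange-lem}
The exchanges at gap $g$ have the following properties.
\begin{enumerate}
\item[(a)] Suppose $t_j>g$ and $b_j=q$. If $j'>j$ has $t_{j'}\leq g$ or $b_{j'}\neq q$, then some exchange occurs between steps $j$ and $j'$, and the first one is an exit by $q$.
\item[(b)] Suppose $t_j>g$ and $b_j=p$. If $j'<j$ has $t_{j'}\leq g$ or $b_{j'}\neq p$, then some exchange occurs between steps $j'$ and $j$, and the last one is an entry by $p$.
\item[(c)] A large wire moves only in an exit, and it always moves down.
\item[(d)] Immediately after an exit between steps $j$ and $j+1$, the heights at gap $g$ are those of $w^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two consecutive steps have no exchange between them, then their positions lie on the same side of gap $g$.
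If that side is the right, then \eqref{table-eq} shows that the steps are joined by a slide, which preserves the active wire, or by a pinch, which changes it from $p$ to $q$.
This implies (a) and (b).
Part (c) holds since large wires are never active, and the other wire in an entry is smaller than $q$.
Part (d) follows from \eqref{lohi-eq}.
\end{proof}

Finally, we record a symmetry. Let $w^*$ be the word formed by negating the letters of $w$, and let $z^*(x)=1-z(1-x)$.

\begin{lemma}\label{sym-lem}
The words $(w^N)^*,\dots,(w^1)^*,(w^0)^*$ and positions $t_N,\dots,t_1$ form a bumping sequence for $z^*$ of the same type, whose active wires are $1-b_N,\dots,1-b_1$.
\end{lemma}

\begin{proof}
Conjugation by $x\mapsto 1-x$ sends $s_e$ to $s_{-e}$ and fixes $\Theta$, so it preserves the conditions in Definition~\ref{seq-def}.
Step $j$ becomes a push from $-k_j$ to $1-k_j$, and the wire at height $1-k_j$ in the reflected diagram is $1-b_j$.
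\end{proof}

Thus reversing a bumping sequence interchanges the roles of $p$ and $q$.

\section{Barriers}\label{barrier-sect}

Our first lemma concerns an arbitrary pair of diagrams.

\begin{lemma}\label{barrier-lem}
Let $D$ and $E$ be diagrams of length $m$, with $D$ reduced. Fix a gap $i$ and an integer $q$.
Write $\Gamma(g)$ for the height of wire $q$ at gap $g$ of $D$, and let $A_g$ be the set of wires of $E$ with height at most $\Gamma(g)$ at gap $g$.
Let $n$ be the number of wires $x>q$ that are below $q$ at gap $i$ of $D$.
Call a position $t>i$ \emph{exceptional} if $E(t)\neq\square$ and either $D(t)=\square$ or $E(t)-D(t)\notin\{0,1\}$, and let $\epsilon$ be the number of exceptional positions.
Then the set
\[ X=\{x\in A_i : x\notin A_g\text{ for some }g>i\}\]
has at most $n+\epsilon$ elements, and it contains every $x\in A_i$ with $x>q$.
\end{lemma}

\begin{proof}
The last claim holds since $A_m=\{x\in\ZZ:x\leq q\}$.
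Each element of $X$ lies in $A_{t-1}\setminus A_t$ for some $t>i$, so it suffices to bound these sets.
\begin{itemize}
\item If $\Gamma(t)=\Gamma(t-1)+1$, then $A_{t-1}\subset A_t$, since heights change by at most one in each position.
\item If $\Gamma(t)=\Gamma(t-1)-1$, then $A_t\subset A_{t-1}$, and the difference has exactly one element.
Because $D$ is reduced, this case occurs for exactly $n$ positions $t>i$.
\item If $\Gamma(t)=\Gamma(t-1)$, then $A_{t-1}=A_t$ unless $E(t)=\Gamma(t)$, in which case $A_{t-1}\setminus A_t$ has one element.
Here $D(t)$ is neither $\Gamma(t)-1$ nor $\Gamma(t)$, so $E(t)=\Gamma(t)$ can hold only if $t$ is exceptional.
\end{itemize}
Adding these contributions gives $|X|\leq n+\epsilon$.
\end{proof}

We return to a bumping sequence of either type.

\begin{lemma}\label{top-lem}
Suppose $b_j=q$, and let $i=t_j$. Assume position $i$ is pushed again, and that this first happens at step $j'>j$.
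Then there is an index $r$ with $j<r<j'$ such that:
\begin{enumerate}
\item[(a)] Between steps $r$ and $r+1$, an exit at gap $i$ takes $b_r$ to height $k_j+1$.
\item[(b)] Some position greater than $i$ occurs at least twice among $t_{j+1},\dots,t_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=k_j$. All heights and exchanges in this proof are at gap $i$.
At step $j$, wire $q$ has height $k$ and wire $c_j$ has height $k+1$.

We claim that a large wire has height $k+1$ at some moment from step $j$ onward and before step $j'$.
This is clear if $c_j>q$.
If $c_j<q$, then these two wires cross in $D_j$ to the right of position $i$. So $j$ is a slide with $t_{j+1}>i$, and $q$ makes an entry to height $k+1$.
By Lemma~\ref{exchange-lem}(a), the next exchange is an exit by $q$, and it occurs before step $j'$.
This exit places a large wire at height $k+1$, proving the claim.

Since $k_{j'}=k+1$, the wire at height $k+1$ at step $j'$ is active, and therefore is not large.
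By Lemma~\ref{exchange-lem}(c), the large wire was displaced by an exit, say between steps $r$ and $r+1$.
Then $t_r>i$, so $j<r<j'$, and (a) holds.

This exit takes a large wire from height $k+1$ to a height at most $k$, and no large wire ever moves up.
By Lemma~\ref{exchange-lem}(d), the word $w^r$ therefore has more large wires at heights at most $k$ than $D_j$ does.
Applying Lemma~\ref{barrier-lem} with $D=D_j$ and $E=w^r$ shows that some position $t>i$ is exceptional.
This means that $w^r_t\geq w^j_t+2$, which is (b).
\end{proof}

\begin{definition}\label{tight-def}
A pair of steps $j<j'$ is \emph{tight} if $t_j=t_{j'}$, this position does not occur among $t_{j+1},\dots,t_{j'-1}$, and no greater position occurs twice among $t_{j+1},\dots,t_{j'-1}$.
\end{definition}

If a position $i$ occurs twice in some range of steps, then that range contains a tight pair whose position is at least $i$.
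Indeed, among the pairs $j<j'$ in the range with $t_j=t_{j'}\geq i$, any one minimising $j'-j$ is tight.

\begin{corollary}\label{tight-cor}
If $j<j'$ is a tight pair, then $p<q$ and $b_j=p$ and $b_{j'}=q$.
\end{corollary}

\begin{proof}
Lemma~\ref{top-lem}(b) shows that $b_j\neq q$.
Applying the same lemma to the reversed sequence in Lemma~\ref{sym-lem} shows that $b_{j'}\neq p$.
\end{proof}

\section{Involution words}\label{inv-sect}

In this section the bumping sequence is orthogonal.
In view of Corollary~\ref{tight-cor}, we need to understand what happens when the active wire changes from $p$ to $q$.

\begin{lemma}\label{switch-lem}
Suppose $b_r=p<q=b_{r+1}$. Then $r$ is a switch, neither $c_r$ nor $a_{r+1}$ belongs to $\{p,q\}$, and $h^{r+1}_g(q)\geq h^r_g(p)$ for every gap $g$.
\end{lemma}

\begin{proof}
Slides preserve the active wire, so $r$ is a switch.
Let $c=c_r$ and $a=a_{r+1}$, so that $p<c$ and $a<q$.
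Wires $p$ and $q$ cross in $D_r$ by Theorem~\ref{atom-thm}(a), while $p$ and $c$ do not. Hence $c\notin\{p,q\}$.
The same holds for $a$, since $a\sim_z c$.

Write $H_g(x)$ for the height of wire $x$ at gap $g$ of the reduced word $w^r$. Then
\[ h^r_g(p)=\min\{H_g(p),H_g(c)\}\qquad\text{and}\qquad h^{r+1}_g(q)=\max\{H_g(q),H_g(a)\}.\]
It is therefore enough to show that $H_g(a)\geq H_g(c)$, and we may assume that $a=z(c)\neq c$.

Consider gap $0$. In $D_{r+1}$, wire $a$ is below $q$, which is below $p$.
The heights in $D_r$ are obtained by interchanging $a$ with $q$ and $p$ with $c$. So in $D_r$, wire $q$ is below $a$, which is below $c$.
Theorem~\ref{atom-thm}(a), applied to the cycle $\{a,c\}$, gives $c<a$, and thus $p<c<a<q$.
Applied to the cycle $\{p,q\}$, it shows that $q$ is below $p$ in $D_r$ and that $a$ is not between them.
From bottom to top, the four wires therefore appear in the order $q,p,a,c$ in $D_r$, and in the order $q,c,a,p$ in $w^r$.
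Thus $c$ is below $a$ at both ends of $w^r$. As this word is reduced, $c$ is below $a$ at every gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv-thm}]
Suppose some position is pushed twice. Then there is a tight pair $j<j'$, and $b_j=p<q=b_{j'}$ by Corollary~\ref{tight-cor}.
Let $i=t_j$ and $k=k_j$, and write $P_r=h^r_i(p)$ and $Q_r=h^r_i(q)$.
Then $P_j=k$ and $Q_{j'}=k+1$, and the letter in position $i$ is $k$ in each of the words $w^j,\dots,w^{j'-1}$.
Exchanges below are at gap $i$.

We first claim that the height of $p$ never drops below $k$ after step $j$.
It cannot decrease while $p$ is the active wire.
When the active wire first changes to $q$, Lemma~\ref{switch-lem} shows that $p$ does not move down and that $q$ ends at height at least $k$.
The claim follows, since no exchange decreases the minimum of the heights of $p$ and $q$.

Let $r$ be the largest index with $j\leq r<j'$ and $b_r=p$.
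Wire $q$ is active in steps $r+1,\dots,j'$, so it does not move down during these steps. With Lemma~\ref{switch-lem}, this gives
\begin{equation}\label{chain-eq}
k\leq P_r\leq Q_{r+1}\leq k+1.
\end{equation}
Moreover,
\begin{equation}\label{imp-eq}
\text{if $Q_{r+1}=k+1$, then $Q_r=k+1$.}
\end{equation}
To see this, note that if $Q_{r+1}=k+1$, then $q$ makes no exit between steps $r+1$ and $j'$. So $t_{r+1}\leq i$ by Lemma~\ref{exchange-lem}(a), and there is no entry between steps $r$ and $r+1$. Since $c_r\neq q$, we get $Q_r=Q_{r+1}$.

Suppose $t_r>i$. By Lemma~\ref{exchange-lem}(b), the last exchange between steps $j$ and $r$ is an entry by $p$, so $P_r\geq k+1$ by our claim.
Then \eqref{chain-eq} and \eqref{imp-eq} give $P_r=Q_r=k+1$, which is absurd.

Hence $t_r\leq i$. As $a_{r+1}\neq p$, we have $P_r=P_{r+1}\neq Q_{r+1}$.
Now \eqref{chain-eq} and \eqref{imp-eq} give $P_r=k$ and $Q_r=Q_{r+1}=k+1$.
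If $t_r=i$, this says that $c_r=q$, contrary to Lemma~\ref{switch-lem}.
So $t_r<i$. Then $D_r(i)=k$, and $h^{r+1}_{i-1}(p)=h^r_{i-1}(p)=k+1$.
By Lemma~\ref{switch-lem} we must have $h^{r+1}_{i-1}(q)\geq k+2$.
As $h^{r+1}_i(q)=k+1$, it follows that $D_{r+1}(i)=k+1$.
But $D_{r+1}(i)$ is either $k$ or a blank. This contradiction completes the proof.
\end{proof}

As one consequence, we get a direct proof of a fact that was obtained in \cite{M2} by reduction to ordinary Little bumps.

\begin{corollary}
If $\tilde w=\ib_z(w)$, then $w_i>w_{i+1}$ if and only if $\tilde w_i>\tilde w_{i+1}$.
\end{corollary}

\begin{proof}
The integers $w_i-w_{i+1}$ and $\tilde w_i-\tilde w_{i+1}$ are nonzero, and they differ by at most one.
\end{proof}

\section{Fixed-point-free involution words}\label{fpf-sect}

Now assume the bumping sequence is symplectic.
By Lemma~\ref{fpf-lem}, wire $p$ is below wire $q$ throughout every diagram $D_j$.
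By Lemma~\ref{cycle-lem}, no exchange involves both $p$ and $q$, so \emph{neither of these wires ever moves down at any gap}.

\begin{lemma}\label{pinch-lem}
If a position $i$ occurs twice among $t_r,t_{r+1},\dots,t_{r'}$, then there is a pinch $j$ with $r\leq j<r'$ and $t_j\geq i$.
\end{lemma}

\begin{proof}
Choose a tight pair $j<j'$ in this range with $t_j\geq i$. Let $k=k_j$, and consider heights at gap $t_j$.
By Corollary~\ref{tight-cor}, wire $p$ has height $k$ at step $j$, and wire $q$ has height $k+1$ at step $j'$.
Since $q$ is above $p$ and never moves down, it already has height $k+1$ at step $j$.
Thus $c_j=q$, so $j$ is a pinch by Lemma~\ref{cycle-lem}.
\end{proof}

In particular, an fpf-involution Little bump that meets no semi-reduced word pushes each position at most once.
To handle the general case, we show that between two successive pinches the lower wire overtakes the former path of the upper wire.

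\begin{lemma}\label{two-lem}
Fix a gap $i$. Let $j<j'$ be pinches with $t_j>i$ and $t_{j'}>i$, and suppose no pinch $r$ with $j<r<j'$ has $t_r>i$.
Then $h^{j'}_i(p)>h^j_i(q)$.
\end{lemma}

\begin{proof}
Let $t=t_j=t_{j+1}$ and $t'=t_{j'}$. Since $b_{j+1}=q$ and $b_{j'}=p$, we have $j+1<j'$.
By Lemma~\ref{pinch-lem}, no position greater than $i$ occurs twice among $t_{j+1},\dots,t_{j'}$. In particular $t\neq t'$.
We apply Lemma~\ref{barrier-lem} with $D=D_j=D_{j+1}$ and $E=D_{j'}$, and adopt its notation, so that $\Gamma(g)=h^j_g(q)$.
The only exceptional position is $t$, and hence $|X|\leq n+1$.

Let $g$ be a gap with $i\leq g<t$.
By Lemma~\ref{exchange-lem}(a), the first exchange at gap $g$ between steps $j+1$ and $j'$ is an exit by $q$.
It moves $q$ above height $\Gamma(g)$ and brings a large wire down to that height.
Taking $g=i$ and using Lemma~\ref{exchange-lem}(c), we see that $A_i$ contains at least $n+1$ large wires.
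They all belong to $X$, so $p\notin X$.

Suppose the lemma fails, so that $p\in A_i$. Then $p\in A_g$ for all $g\geq i$.
From now on let $g=\min\{t,t'\}-1$, and set $H=h^{j'}_g(p)\leq\Gamma(g)$.
By Lemma~\ref{exchange-lem}(b), the last exchange at gap $g$ between steps $j+1$ and $j'$ is an entry by $p$. It takes $p$ to height $H$.

We claim that $H\neq\Gamma(g)$.
The exit by $q$ left a large wire at height $\Gamma(g)$, and no entry can end at that height while this wire remains there.
Since $q$ is now higher, the large wire can be displaced only by an exit that takes $p$ to height $\Gamma(g)$. After such an exit, every entry by $p$ ends strictly above $\Gamma(g)$.
This proves the claim, and so
\[ h^j_g(p)<H<\Gamma(g)<h^{j'}_g(q).\]
Thus $p$ and $q$ have non-consecutive heights at gap $g$ in both $D_j$ and $D_{j'}$.
But $j$ and $j'$ are pinches, so these wires have consecutive heights at gap $t-1$ of $D_j$ and at gap $t'-1$ of $D_{j'}$.
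One of these two gaps is $g$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fpf-thm}]
Suppose $j_1<j_2<j_3$ are three successive steps at which a position $i$ is pushed.
By Lemma~\ref{sym-lem}, we may assume that $b_{j_2}=q$.
Let $k=k_{j_1}$, so that $k_{j_2}=k+1$.
As before, write $P_r=h^r_i(p)$ and $Q_r=h^r_i(q)$, and consider exchanges at gap $i$. Note that $Q_{j_2}=k+1$.
We will find two pinches that violate Lemma~\ref{two-lem}.

Apply Lemma~\ref{top-lem} to the steps $j_2<j_3$.
This gives an index $r$ with $j_2<r<j_3$ such that an exit following step $r$ takes $b_r$ to height $k+2$, and some position greater than $i$ occurs twice among $t_{j_2+1},\dots,t_r$.
In particular, $t_r>i$ and $h^r_i(b_r)\leq k+1$.
By Lemma~\ref{pinch-lem}, there is a pinch $j'$ with $j_2<j'<r$ and $t_{j'}>i$. Choose the first one. We claim that
\begin{equation}\label{low-eq}
P_{j'}\leq k.
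\end{equation}
If $b_r=q$, then $P_{j'}<Q_{j'}\leq Q_r\leq k+1$.
If $b_r=p$, then since $b_{j'+1}=q$, Lemma~\ref{exchange-lem}(b) shows that $p$ makes an entry between steps $j'+1$ and $r$. So in this case $P_{j'}<P_r\leq k+1$. This proves \eqref{low-eq}.

By Lemma~\ref{exchange-lem}(b), wire $p$ also makes an entry between steps $j_2$ and $j'$.
Hence $P_{j_1}\leq P_{j_2}<k$.
The active wire at step $j_1$ has height $k$, so it must be $q$.
Thus $Q_{j_1}=k$ and $Q_{j_2}=k+1$, and $q$ makes exactly one exchange between steps $j_1$ and $j_2$.

By Lemma~\ref{exchange-lem}(a), an entry by $q$ would be followed by an exit by $q$ before step $j_2$, so this exchange is an exit.
By \eqref{table-eq}, the exchange preceding it is an entry that occurs after step $j_1$, and this entry must be made by $p$.
Between the two exchanges, all positions pushed are greater than $i$, no switch occurs, and the active wire changes from $p$ to $q$.
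So there is a pinch $j$ between them, and it satisfies $j_1<j<j_2$ and $t_j>i$ and $Q_j=k$.

Suppose $j''$ were another pinch with $j<j''<j_2$ and $t_{j''}>i$.
By Lemma~\ref{exchange-lem}(a), wire $q$ would make one exit between steps $j+1$ and $j''$ and another between steps $j''+1$ and $j_2$, which is impossible.
Given our choice of $j'$, the pinches $j<j'$ therefore satisfy the hypotheses of Lemma~\ref{two-lem}.
That lemma gives $P_{j'}>Q_j=k$, contradicting \eqref{low-eq}.
\end{proof}

\appendix
\section{Index of symbols}\label{not-sect}

\begin{center}
\begin{tabular}{l | l r}
Symbol & Meaning & \\
\hline
$\del_t(w)$ & The word $w$ with position $t$ omitted & \S\ref{intro-sect}\\
$\ib_z$, $\fb_z$ & The involution and fpf-involution Little bumps & \S\ref{intro-sect}\\
$\cA(z)$ & The set of atoms of $z$ & \S\ref{prelim-sect}\\
$\lo_t$, $\hi_t$ & The two wires crossing in position $t$ & \S\ref{prelim-sect}\\
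$t_j$, $k_j$ & The position pushed at step $j$ and its new letter & \S\ref{seq-sect}\\
$D_j$ & The word $w^j$ with a blank in position $t_j$ & \S\ref{seq-sect}\\
$h^j_g(x)$ & The height of wire $x$ at gap $g$ of $D_j$ & \S\ref{seq-sect}\\
$b_j$ & The active wire of step $j$ & \S\ref{seq-sect}\\
$a_j$, $c_j$ & The wires just below and just above $b_j$ at the blank & \S\ref{seq-sect}\\
$\{p,q\}$ & The cycle of $z$ containing all active wires & Lem.~\ref{cycle-lem}
\end{tabular}
\end{center}

\end{document}
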